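\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PT}{\mathbb{P}\mathcal{T}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\MPoly}{\operatorname{MPoly}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Polynomials from trees, one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of the theorem of DeMarco and McMullen that every
metrized polynomial-like tree comes from a complex polynomial, and that
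these trees, up to scale, form a compact, contractible boundary for the
moduli space of polynomials. The required polynomial lies in a nested
intersection of compact sets, and a simple surgery shows that each of them
is nonempty. We also give a short proof of their estimate for multipliers,
with an explicit constant that is linear in the period.
\end{abstract}

\section{Introduction}

When the Julia set of a polynomial is disconnected, the equipotentials
around it are organized by a tree on which the polynomial acts. DeMarco and
McMullen \cite{DM} found axioms characterizing these trees, and used them
to compactify the moduli space of polynomials. In this paper we give a
shorter route to both results.

\head{The tree of a polynomial.}
Let $f$ be a polynomial of degree $D\ge2$, with Green's function
\[
  G(z)=G_f(z)=\lim_{n\to\infty}D^{-n}\log^+|f^n(z)|
\]
and filled Julia set $K(f)=\{G=0\}$. We call $G(z)$ the {\em height} of $z$;
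note that $G\circ f=DG$. Let $M(f)$ be the greatest height of a critical
point. The Julia set is disconnected exactly when $M(f)>0$.

Collapse each component of each level set $\{G=t\}$, $t>0$, to a point. The
result is a tree $T$, with a projection $\pi:\{G>0\}\to T$, a path metric
$d$ measuring the variation of $G$, and a map $F:T\to T$ induced by $f$. We
write $\tau(f)=(T,d,F)$. When $M(f)>0$ this triple is a {\em metrized
polynomial-like tree}; the axioms are recalled in \S\ref{sec:trees}. In
\S\ref{sec:real} we prove the converse, which is \cite[Theorem 1.2]{DM}:

\begin{theorem}\label{thm:main}
For any metrized polynomial-like tree $(T,d,F)$ of degree $D$, there is a
polynomial $f$ of degree $D$ with $\tau(f)\cong(T,d,F)$.
\end{theorem}

The idea is as follows. Consider the polynomials whose trees are correct
down to the $k$th level. Given one of them, we replace it, on the disks
lying below that level, by other branched covers of the same degrees. After
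straightening, we have a polynomial whose tree is correct down to level
$k+1$. We start with $z^D$, and conclude by compactness.

\head{The boundary of moduli space.}
Let $\MPoly_D$ be the space of affine conjugacy classes of polynomials of
degree $D$, and $\MPoly_D^*$ the locus where $M>0$. Let $\cT_D$ be the space
of metrized polynomial-like trees of degree $D$ up to isometric conjugacy,
with the Gromov--Hausdorff topology, and let $\PT_D$ be its quotient by
rescaling. In \S\ref{sec:compact} we deduce \cite[Theorems 1.3--1.5]{DM}:

\begin{theorem}\label{thm:compact}
\begin{enumerate}
\item The map $\tau:\MPoly_D^*\to\cT_D$ is a continuous, proper surjection,
which converts stretching of polynomials into rescaling of trees.
\item Through $\tau$, the union $\MPoly_D\cup\,\PT_D$ becomes a compact
Hausdorff space in which $\MPoly_D$ is dense. The maps $[f]\mapsto[f^n]$
extend continuously to these compactifications.
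\item The boundary $\PT_D$ is a compact, contractible space.
\end{enumerate}
\end{theorem}

\head{Multipliers.}
Over each open edge of $T$ lies an annulus $A$, and the {\em modulus metric}
$\delta$ gives this edge the length $2\pi\Mod A$. A fixed point $z$ of $f^n$
determines an end $p=\pi(z)$ of $T$. Its {\em translation length}
$L(p,F^n)$ is the limit of $\delta(v,F^n(v))$ as the vertex $v$ descends to
$p$. In \S\ref{sec:mult} we prove \cite[Theorem 1.6]{DM} in the following
explicit form:

\begin{theorem}\label{thm:mult}
If $M(f)>0$, $f^n(z)=z$ and $p=\pi(z)$, then
\[
  0\le\log^+|(f^n)'(z)|-L(p,F^n)\le n\log(4^{D-1}D).
\]
\end{theorem}

\head{Notes and references.}
The proof of Theorem \ref{thm:main} in \cite{DM} first treats trees whose
critical points all escape. It glues infinitely many foliated local models
into a Riemann surface, embeds this surface in the plane, and extends the
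dynamics across a set of absolute area zero. The general case then requires
an extension theorem for subtrees, the density of escaping trees, and the
continuity of $\tau$. The proof below uses none of these steps, and treats
all trees alike. In their place it uses the measurable Riemann mapping
theorem. It shares with \cite{DM} a classical lemma on branched covers,
which we prove, and the properness of $M$.

Puzzles of the kind used here come from Branner and Hubbard \cite{BH2}.
Emerson \cite{Em} studied them abstractly and proved special cases of
Theorem \ref{thm:main}. The work closest to our method is that of DeMarco
and Pilgrim \cite{DP1}, who glue new models into a basin of infinity below a
given height, and use nested intersections, to show that the polynomials
with a given basin form a connected set. Their realization theorem for trees
of local models \cite{DP2} follows the proof in \cite{DM}. For
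non-Archimedean realization see \cite{HNW}, and for a refinement of the
compactification see \cite{HW}.

We do not treat the further results of \cite{DM}, such as those on entropy,
meromorphic families and cubic polynomials.

\section{Trees and puzzles}\label{sec:trees}

In this section we recall the axioms for trees, and describe both trees and
polynomials by the same combinatorial data.

\head{Polynomial-like trees.}
Let $T$ be a locally finite simplicial tree, and let $F:T\to T$ be a
continuous, proper, open map sending each edge linearly onto an edge. A
{\em branch point} is a vertex of valence at least $3$. Following \cite{DM},
$(T,d,F)$ is a {\em metrized polynomial-like tree} of degree $D$ if:
\begin{enumerate}
\item[(i)] $T$ has no vertex of valence one, and exactly one of its ends,
called $\infty$, is isolated.
\item[(ii)] Every grand orbit of vertices contains a branch point.
\item[(iii)] The vertices and edges can be given positive integer degrees as
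follows. For each vertex $v$ and each edge $e'$ at $F(v)$,
\[
  \sum_{e\ni v,\;F(e)=e'}\deg e=\deg v
  \qquad\text{and}\qquad
  \sum_{e\ni v}(\deg e-1)\le2\deg v-2;
\]
and the degrees of the preimages of any vertex add up to $D$.
\item[(iv)] $d$ is a path metric, linear on edges, and $F$ multiplies the
length of every edge by $D$.
\end{enumerate}
At each vertex one {\em upper} edge leads toward $\infty$; the others are
{\em lower} edges. By (i) and (ii) there is a branch point $v_0$, the
{\em base}, such that the ray $(v_0,\infty)$ contains no branch point.

\begin{lemma}\label{lem:height}
The map $F$ sends upper edges to upper edges and lower edges to lower edges.
All descending rays from a point $x$ have the same finite length $H(x)$. We
have $H\circ F=DH$, and the heights $H(v)$ of the vertices form finitely
many orbits under multiplication by $D^{\zed}$.
\end{lemma}

\head{Proof.}
Since $F$ is open, paths can be lifted edge by edge. Suppose a lower edge at
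$v$ maps to the upper edge at $F(v)$. Then $[F(v),\infty)$ lifts to a
descending ray. The end of this ray is not isolated, so infinitely many
disjoint branches leave it. Choose $2D+1$ of them, attached at vertices that
map into $(v_0,\infty)$, and choose a vertex $w$ above the images of these
vertices. By path lifting, each chosen branch contains a preimage of $v_0$
or of $w$. But there are at most $2D$ such preimages. So lower edges go to
lower edges, and then upper edges go to upper edges by openness.

Define $k(v)\in\zed$ by setting $k(v_0)=0$ and adding $1$ for each step
down. By what we have just shown, $k(F(v))=k(v)-n$ for a constant $n$. There
is only one vertex for each value $k\le0$, there are several with $k=1$, and
$F$ is onto; hence $n\ge0$. If $n=0$, the vertex just above $v_0$ is a whole
grand orbit, contrary to (ii). So $n>0$, and any two edges on the same level
have the same image under a high iterate of $F$. By (iv), the edges on level
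$k$ therefore have a common length $l_k$, and $l_{k+n}=l_k/D$. The remaining
assertions follow.
\qed

We set $M(T)=H(v_0)$.

\head{Abstract puzzles.}
A {\em scale} is a strictly decreasing sequence $(h_k)_{k\in\zed}$ of
positive numbers such that $h_{k-N}=Dh_k$ for some integer $N\ge2$. Any
finite set of positive numbers is contained in a scale, with any chosen one
of them as $h_0$: take their orbits under $D^{\zed}$, adding a second orbit
if there is only one. We will also use the intermediate heights
\[
  t_k=(h_k+h_{k-1})/2,\qquad\text{which satisfy}\qquad
  h_k<t_k<h_{k-1},\quad t_{k-N}=Dt_k .
\]

A {\em puzzle} $V$ on this scale consists of finite sets $V_k$ of {\em
vertices of depth} $k\in\zed$, {\em parent} maps $V_{k+1}\to V_k$, maps
$F:V_k\to V_{k-N}$ commuting with the parent maps, and positive integers
$\deg v$. For $k\le0$ we require $V_k$ to be a single vertex of degree $D$.
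We also require, for each vertex $v$ and each child $w$ of $F(v)$, that
\begin{gather}
  \sum_{u\text{ child of }v,\;F(u)=w}\deg u=\deg v,\label{eq:A}\\
  m(v):=\deg v-1-\sum_{u\text{ child of }v}(\deg u-1)\ge0.\label{eq:B}
\end{gather}
The {\em tree of $V$} is formed by joining each $v\in V_k$ to its parent by
an edge of length $h_{k-1}-h_k$, and extending $F$ linearly.

Every metrized polynomial-like tree is the tree of a puzzle. Indeed, take a
scale containing the heights of all vertices, with $h_0=M(T)$. Put
$V_k=H^{-1}(h_k)$, and give a point inside an edge the degree of that edge.
By Lemma \ref{lem:height} and (iii), each vertex has the same degree as its
upper edge, and then (iii) becomes (\ref{eq:A}) and (\ref{eq:B}).

Two puzzles on the same scale {\em agree to depth $k$} if there are
bijections between their vertices of each depth $j\le k$, respecting
parents, dynamics and degrees. For each $k$ there are only finitely many
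such systems of bijections. So by K\"onig's lemma, {\em puzzles that agree
to every depth are isomorphic}.

\head{Polynomials.}
Let $\cP_D\cong\cx^{D-1}$ be the space of monic centered polynomials of
degree $D$; its quotient by a finite group is $\MPoly_D$. We use the
following standard facts \cite{BH1}, \cite{Mil}.
\begin{itemize}
\item $G_f$ is subharmonic, is harmonic on the connected open set
$\{G_f>0\}$, and equals $\log|z|+o(1)$ at infinity. A height $t>0$ is a
regular value of $G_f$ unless one of $t,Dt,D^2t,\dots$ is the height of a
critical point of $f$.
\item $G_f(z)$ is continuous in $(f,z)$, and $M:\cP_D\to[0,\infty)$ is
continuous and proper.
\end{itemize}
By the maximum principle near infinity, $G_g\to G_f$ uniformly on all of
$\cx$ as $g\to f$.

For regular $t$, the components of $\{G_f<t\}$ are the {\em pieces} of
height $t$. By the maximum principle they are Jordan domains, with analytic
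boundaries, and for $t>M(f)$ there is only one. The map $f$ sends a piece
$U$ properly onto a piece of height $Dt$. Its degree there, $\deg U$, is one
more than the number of critical points in $U$. (Critical points are always
counted with multiplicity.)

Given a scale, define the compact set
\[
  X=\bigl\{f\in\cP_D:\ G_f(c)\in\{h_0,h_1,h_2,\dots\}\cup\{0\}
  \text{ whenever }f'(c)=0\bigr\}.
\]
For $f\in X$ the pieces of height $t_k$ are the vertices of depth $k$ of a
puzzle $P(f)$, with parents given by inclusion and $F(U)=f(U)$. Here
(\ref{eq:A}) counts the preimages of a point, and $m(U)$ counts the critical
points in $U$ that lie in none of its children.

\begin{lemma}\label{lem:dict}
For $f\in X$, the tree of $P(f)$ is $\tau(f)$.
\end{lemma}

\head{Proof.}
Since $G$ has no critical value in $(h_k,h_{k-1})$, the region
$\{h_k<G<h_{k-1}\}$ is a disjoint union of annuli foliated by level curves.
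There is one annulus $A_U\supset\partial U$ for each piece $U$ of height
$t_k$. As $G$ has no local maximum in $\{G>0\}$, the set
$C_U=U\cap\{G=h_k\}$ is the nested intersection of the continua
$\overline{A_U\cap\{G<s\}}$, $s>h_k$. So it is nonempty and connected. Thus
$C_U$ collapses to a point, and $A_U$ to an edge of length $h_{k-1}-h_k$
joining $C_U$ to $C_{U'}$, where $U'$ is the parent of $U$. Finally, $f$
maps $A_U$ onto $A_{f(U)}$ and multiplies $G$ by $D$.
\qed

This also shows that $\tau(f)$ satisfies the axioms when $M(f)>0$. Choose a
scale with $h_0=M(f)$ and $f\in X$. The vertex of depth $0$ has $m>0$, so it
has at least two children. By (\ref{eq:A}), every vertex has descendants
which an iterate of $F$ maps onto these children, so no lower end is
isolated. Erasing the grand orbits of vertices that contain no branch point,
we obtain (i)--(iv), and $M(\tau(f))=M(f)$.

\begin{lemma}\label{lem:stable}
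Let $f\in X$ and $k\ge0$. For all $g\in\cP_D$ near $f$, the heights $t_j$,
$j\le k$, are regular for $g$, and the pieces of $f$ and $g$ at these
heights correspond bijectively, respecting inclusions, dynamics and degrees.
\end{lemma}

\head{Proof.}
We have $M(g)<t_0$, so only $t_0,\dots,t_k$ matter. The uniform convergence
$G_g\to G_f$ is $C^1$ near the corresponding level curves, since these
functions are harmonic there. By the implicit function theorem the curves
move continuously with $g$. Hence the nesting of the pieces, their images,
and the number of critical points in each are locally constant.
\qed

\section{Realization}\label{sec:real}

In this section we fix a scale and prove:

\begin{theorem}\label{thm:puzzle}
Every puzzle is isomorphic to $P(f)$ for some $f\in X$.
\end{theorem}

Theorem \ref{thm:main} follows at once by Lemma \ref{lem:dict}, since every
metrized polynomial-like tree is the tree of a puzzle.

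\head{Branched covers of a disk.}
Let $\Delta$ denote the unit disk.

\begin{lemma}\label{lem:cover}
Let $y_0,\dots,y_n$ be distinct points in a Jordan domain $Y\subset\cx$, and
let $\lambda_0,\dots,\lambda_n$ be partitions of $q\ge1$ with
$\sum_i\sum_{a\in\lambda_i}(a-1)=q-1$. Then there is a proper holomorphic
map $B:\Delta\to Y$ of degree $q$, with local degrees $\lambda_i$ over $y_i$
and no other critical values.
\end{lemma}

\head{Proof.}
For each $i$, divide $\{1,\dots,q\}$ into blocks with sizes $\lambda_i$. Form
a bipartite graph by joining each element to the $n+1$ blocks that contain
it. Its Euler characteristic is $q-\sum\sum(a-1)=1$. Choose the divisions so
that the graph has as few components as possible.

Suppose it is disconnected. Then it contains a cycle. Let $x\beta$ be an
edge of this cycle, where $\beta$ is a block of the $i$th division. Let $x'$
be an element in another component, and $\beta'$ its block in the $i$th
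division. Exchange $x$ and $x'$ in this division. The first component stays
connected when $x\beta$ is removed, and the new edges $x\beta'$ and
$x'\beta$ attach all of the second component to it. This contradicts
minimality.

So the graph is connected. Therefore permutations $\sigma_i$, whose cycles
are the blocks of the $i$th division, generate a transitive group. The
fundamental group of $Y-\{y_0,\dots,y_n\}$ is free on loops around the
$y_i$, so the $\sigma_i$ define a connected branched cover of $Y$ with the
required local degrees. It has Euler characteristic $1$ by Riemann--Hurwitz,
and it carries a bounded nonconstant holomorphic function. Hence it is
isomorphic to $\Delta$.
\qed

\head{Surgery.}
Next we show that a polynomial can be changed at will on the pieces of a
given height, as long as their degrees are kept.

\begin{lemma}\label{lem:surgery}
Let $t$ be a regular height for $f\in\cP_D$, and let $W=\{G_f<t\}$. For each
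component $U$ of $W$, let $B_U:\Delta\to f(U)$ be a proper holomorphic map
of degree $\deg U$. Then there are homeomorphisms $\psi_U:U\to\Delta$ and
$\phi:\cx\to\cx$ such that the map
\[
  g=f\ \text{ outside }W,\qquad g=B_U\circ\psi_U\ \text{ on each }U
\]
is conjugate to a polynomial $\tilde f=\phi g\phi^{-1}\in\cP_D$. Moreover,
$\tilde G=G_{\tilde f}\circ\phi$ satisfies $\tilde G=G_f$ outside $W$ and
$\tilde G<t$ on $W$.
\end{lemma}

\head{Proof.}
Identify $\overline U$ with $\overline\Delta$ by a Riemann map. Since the
boundaries are analytic, $f$ and $B_U$ both give smooth coverings
$\partial\Delta\to\partial f(U)$, of the same degree. Hence
$f(e^{i\theta})=B_U(e^{ia(\theta)})$ for a smooth function $a$ with $a'>0$
and $a(\theta+2\pi)=a(\theta)+2\pi$. The set $\Wbar\cap f(U)$ is compact,
because $G_f=Dt$ on $\partial f(U)$. So $B_U^{-1}(\Wbar)\subset\{|z|<r_0\}$
for some $r_0<1$. Choose a smooth $\chi:[0,1]\to[0,1]$ that vanishes on
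$[0,r_0]$ and has $\chi(1)=1$, and set
\[
  \psi_U(re^{i\theta})
  =r\exp i\bigl((1-\chi(r))\theta+\chi(r)a(\theta)\bigr).
\]
This is a diffeomorphism of $\overline\Delta$. The resulting map $g$ is
continuous and quasiregular, and it is holomorphic outside the union $A$ of
the collars $r_0\le r\le1$.

Now $g(A)$ lies in $\cx-\Wbar$, which is forward invariant and disjoint from
$A$. So each orbit meets $A$ at most once. Define a Beltrami differential
$\nu$ to be $\bar\partial g/\partial g$ on $A$, its pullback by the
holomorphic map $g^n$ on $g^{-n}(A)$, and zero elsewhere. Then $\nu$ is
$g$-invariant, $\|\nu\|_\infty<1$, and $\nu=0$ outside $\Wbar$. By the
measurable Riemann mapping theorem \cite{AB}, there is a quasiconformal map
$\phi:\cx\to\cx$ with $\bar\partial\phi/\partial\phi=\nu$. Then
$\tilde f=\phi g\phi^{-1}$ is holomorphic and proper of degree $D$. After
composing $\phi$ with an affine map, we have $\tilde f\in\cP_D$.

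Since $\phi$ is conformal near infinity, $\log|\phi(z)|=\log|z|+O(1)$ there.
For $z\notin W$ we have $\tilde f^n(\phi(z))=\phi(f^n(z))$, and so
$\tilde G(z)=G_f(z)$. The maximum principle, applied on each $\phi(U)$, then
gives $\tilde G<t$ on $W$.
\qed

\head{Proof of Theorem \ref{thm:puzzle}.}
Let $V$ be a puzzle, and let $X_k$ be the set of $f\in X$ such that $P(f)$
agrees with $V$ to depth $k$. These sets are nested, and compact by Lemma
\ref{lem:stable}. Any $f\in\bigcap X_k$ has $P(f)\cong V$. Since
$z^D\in X_0$, it suffices to construct an element of $X_{k+1}$ from a given
$f\in X_k$.

Write $U_v$ for the piece of $f$ corresponding to a vertex $v$ of depth at
most $k$. Fix $v\in V_k$, let $w=F(v)$, and let $w_1,\dots,w_n$ be the
children of $w$. Choose points
\[
  y_0\in U_w\ \text{ of height }h_{k-N},\qquad
  y_i\in U_{w_i}\ \text{ of height }h_{k+1-N}\quad(1\le i\le n).
\]
Note that $y_0$ lies in no $U_{w_i}$, and that all these points have height
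greater than $t_k$, since $N\ge2$. For $i\ge1$, let $\lambda_i$ list the
degrees of the children of $v$ that map to $w_i$, and let
$\lambda_0=(m(v)+1,1,\dots,1)$. By (\ref{eq:A}) and (\ref{eq:B}), these are
partitions of $\deg v$ to which Lemma \ref{lem:cover} applies. It provides a
map $B_v:\Delta\to U_w$.

Apply Lemma \ref{lem:surgery} at height $t_k$ to the maps $B_v$, $v\in V_k$.
We claim that $\tilde f\in X_{k+1}$. Conjugating by $\phi$, we may check
this using $g$ and $\tilde G$, which satisfy $\tilde G\circ g=D\tilde G$.

The critical points of $f$ outside $W$ are critical points of $g$, with
unchanged heights. Inside $W$, the map $g$ has as many critical points as
$f$, so this accounts for all of them. Each one inside $W$ maps to some
$y_i\notin W$, and so has height $h_k$ or $h_{k+1}$. Thus $\tilde f\in X$.

For $j\le k$ we have $\{\tilde G<t_j\}=\{G_f<t_j\}$, and $g=f$ on the
boundary of this set. So the puzzle is unchanged to depth $k$. The new
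pieces of height $t_{k+1}$ in $U_v$ are the components of
$(B_v\circ\psi_{U_v})^{-1}(U_{w_i})$, $1\le i\le n$. The disk $U_{w_i}$
contains no critical value of $B_v$ other than $y_i$, so the components over
it have the degrees $\lambda_i$. We can therefore match them with the
children of $v$ that map to $w_i$, preserving degrees. This extends the
agreement to depth $k+1$.
\qed

\head{Notes and references.}
Lemma \ref{lem:cover} is classical; see \cite{Th}, \cite{EKS} and
\cite[\S7]{DM}. The exchange of edges in its proof is a familiar device for
finding connected graphs with given valences (cf.\ \cite{Ha}). The choice of
the partitions $\lambda_i$ is taken from \cite{DM}. Lemma \ref{lem:surgery}
is a variant of the straightening construction of Douady and Hubbard
\cite{DH}; see also \cite{Shi}.

\section{Compactification}\label{sec:compact}

In this section we prove Theorem \ref{thm:compact}. Now that every tree is
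known to come from a polynomial, limits of trees can be obtained from limits
in $\cP_D$.

\head{The topology on trees.}
Let $\Tbar$ be the metric completion of $T$; it adds the lower ends, at
height $0$. It consists of the compact {\em core} $\{H\le M(T)\}$ and the
ray $[v_0,\infty)$, on which $F$ multiplies heights by $D$. The distance
between two trees is the infimum of the $\epsilon$ for which there is a
relation between their cores, projecting onto both, that changes each of
\begin{equation}\label{eq:three}
  d(x,y),\qquad d(F(x),y),\qquad d(v_0,y)
\end{equation}
by at most $\epsilon$. As usual for compact spaces, distance zero yields an
isometry of cores preserving these functions, and hence an isometric
conjugacy. So this is a metric on $\cT_D$. It gives the pointed
Gromov--Hausdorff topology, which is one of the two equivalent descriptions
of the topology in \cite[\S\S5, 9]{DM}.

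Rescaling is continuous, and so is $M(T)$, the maximum of $d(v_0,y)$ on the
core. We may therefore identify $\PT_D$ with the set of {\em normalized}
trees, those with $M(T)=1$.

\head{A formula for the metric.}
Extend $\pi$ to a continuous surjection $\cx\to\Tbar$, by sending
$z\in K(f)$ to the end defined by the pieces containing $z$. Let
\[
  b_f(z,w)=\inf_\gamma\max_\gamma G_f,
\]
where $\gamma$ ranges over the paths from $z$ to $w$ in $\cx$. By Lemma
\ref{lem:dict}, the pieces of a regular height $t$ are the preimages of the
components of $\{H<t\}$. So $b_f(z,w)$ is the greatest height on the arc
$[\pi(z),\pi(w)]$, and
\begin{equation}\label{eq:dist}
  d_f(z,w):=d(\pi(z),\pi(w))=2b_f(z,w)-G_f(z)-G_f(w).
\end{equation}

\head{Proof of Theorem \ref{thm:compact}, part 1.}
Suppose $g\to f$ in $\cP_D$ and $M(f)>0$. Then
$\eta=\sup|G_g-G_f|+|M(g)-M(f)|$ tends to $0$, and $|d_g-d_f|\le4\eta$ by
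(\ref{eq:dist}). On the set $Z=\{G_f\le M(f)+\eta\}$ we have
$d_f(f(z),g(z))\to0$ uniformly, since $\pi_f$ is uniformly continuous on
compact sets. Also $d(v_0,\pi(z))=|M-G(z)|$. So the relation
$\{(\pi_f(z),\pi_g(z)):z\in Z\}$ changes the functions (\ref{eq:three}) by
$o(1)$. It covers both cores, and its points outside the cores lie within
$2\eta$ of the bases. Replacing these points by the bases, we find that
$\tau(g)\to\tau(f)$.

The map $\tau$ is proper because $M(\tau(f))=M(f)$, and surjective by
Theorem \ref{thm:main}. Stretching by $s>0$ replaces $f$ with a polynomial
$f_s=\phi_sf\phi_s^{-1}$, where $\phi_s$ is a homeomorphism satisfying
$G_{f_s}\circ\phi_s=sG_f$ \cite[\S8]{BH1}. Hence $\tau(f_s)=(T,sd,F)$.
\qed

\head{Proof of part 2.}
By part 1, $\tau$ maps the compact set $S=\{f\in\cP_D:M(f)=1\}$ continuously
onto $\PT_D$. So $\PT_D$ is compact, and $\tau|S$ is a quotient map. As a
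basis for the topology of $\MPoly_D\cup\,\PT_D$, take the open subsets of
$\MPoly_D$ together with the sets
\begin{equation}\label{eq:nbhd}
  O\cup\{[f]:M(f)>R,\ [\tau(f)]\in O\},
  \qquad O\subset\PT_D\text{ open},\ R>0.
\end{equation}
This topology is Hausdorff. It is compact, since finitely many sets
(\ref{eq:nbhd}) that cover $\PT_D$ also cover the complement of a compact
set $\{M\le R\}$. A normalized tree $(T,d,F)$ is the limit, as $s\to\infty$,
of polynomials realizing $(T,sd,F)$, so $\MPoly_D$ is dense.

Since $G_{f^n}=G_f$, we have $\tau(f^n)=(T,d,F^n)$ and $M(f^n)=M(f)$. Thus
the map $(T,d,F)\mapsto(T,d,F^n)$ becomes continuous when composed with the
quotient map $\tau|S$, and so it is continuous on $\PT_D$. Together with
$[f]\mapsto[f^n]$, it pulls back sets of the form (\ref{eq:nbhd}) to sets of
the same form.
\qed

\head{Raising critical points.}
To contract $\PT_D$ we raise all critical points to the base. We first
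observe that the degrees on a tree are determined by $F$. Indeed, by
(\ref{eq:B}) at most $D-1$ vertices of any one depth have degree greater
than $1$. Since no lower end is isolated, $F(v)$ has at least $D$
descendants at some depth, and one of these has only preimages of degree
$1$. By (\ref{eq:A}), it follows that $\deg v$ is the largest number of
points below $v$ with a common image.

\begin{lemma}\label{lem:raise}
For $T\in\PT_D$ and $s\in[0,1]$, there is a unique $T_s\in\PT_D$ such that
\begin{enumerate}
\item[(a)] the parts $\{H>s\}$ of $T$ and $T_s$ are isomorphic, respecting
heights, dynamics and degrees; and
\item[(b)] all points of $T_s$ with $0<H<s$ have degree $1$.
\end{enumerate}
\end{lemma}

\head{Proof.}
Clearly $T_0=T$. For $s>0$, use a scale with $h_0=1$ and $h_k=s$ that
contains the vertex heights of $T$ (and, for uniqueness, those of two given
candidates). Then (a) prescribes the puzzle to depth $k$. By (b) and
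(\ref{eq:A}), each vertex $v$ of depth at least $k$ must have exactly
$\deg v$ children over each child of $F(v)$, all of degree $1$. Applied one
depth at a time, this rule defines a puzzle, unique up to isomorphism. It
branches at depth $0$, so by Theorem \ref{thm:puzzle} its tree is $\tau(g)$
for some $g\in S$.
\qed

\head{Proof of part 3.}
We have seen that $\PT_D$ is compact. Since $T_0=T$ and $T_1$ is independent
of $T$, it remains to show that $(T,s)\mapsto T_s$ is continuous. By
compactness, it suffices to show that its graph is closed. As $S$ is compact
and maps onto $\PT_D$, this amounts to the following: if $f_n\to f$ and
$g_n\to g$ in $S$, $s_n\to s$, and $\tau(g_n)=\tau(f_n)_{s_n}$, then
$\tau(g)=\tau(f)_s$.

Condition (b) says that $g_n$ has no critical point of height less than
$s_n$, and this passes to the limit. For (a), choose a scale with $h_0=1$
and $f,g\in X$, containing $s$ if $s>0$. Suppose $h_k\ge s$. For large $n$
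we have $t_k>s_n$, so by Lemma \ref{lem:stable} and (a) we can match the
pieces of heights $t_j$, $j\le k$, for $f$, $f_n$, $g_n$ and $g$ in turn.
Thus $P(f)$ and $P(g)$ agree to depth $k$. If $s>0$, we obtain (a) by taking
$h_k=s$. If $s=0$, the puzzles agree to every depth, and so are isomorphic.
\qed

\head{Notes and references.}
The contraction and the characterization of degrees are those of
\cite[\S\S2, 5]{DM}; see also \cite{Em}. The estimate drawn from
(\ref{eq:dist}) is the stability of merge trees, well known in computational
topology (cf.\ \cite{BGW}).

\section{Multipliers}\label{sec:mult}

In this section we prove Theorem \ref{thm:mult}. We take $f\in\cP_D$ with
$M=M(f)>0$, and compare the factorization $f'(z)=D\prod_c(z-c)$, term by
term, with an identity on the tree.

\head{The derivative on the tree.}
For $z\in K(f)$ and regular $t$, let $U_t(z)$ be the piece of height $t$
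containing $z$. Let $2\pi\ell_t(z)$ be the length of its boundary in the
flat metric $2|\partial G|$. Then $\ell_t=1$ for $t>M$. Since $f$ expands
this metric by the factor $D$, we also have
\begin{equation}\label{eq:len}
  D\,\ell_t(z)=\deg U_t(z)\cdot\ell_{Dt}(f(z)).
\end{equation}
Define an increasing, piecewise linear function of $t>0$ by
\[
  \rho_t(z)=M+\int_M^t\frac{ds}{\ell_s(z)};
\]
thus $\rho_t=t$ for $t\ge M$. The annuli over the edges of $T$ are flat
cylinders. So those that surround $z$ between the heights $t<t'$ have total
modulus $(\rho_{t'}(z)-\rho_t(z))/2\pi$.

\begin{lemma}\label{lem:identity}
For $z\in K(f)$ and $0<t\le M$, we have
\[
  \rho_{Dt}(f(z))-\rho_t(z)=\sum_{f'(c)=0}\rho_{\max(t,\,b_f(z,c))}(z).
\]
\end{lemma}

\head{Proof.}
At $t=M$ both sides equal $(D-1)M$, since $b_f(z,c)\le M$. By
(\ref{eq:len}), the left side has derivative $(\deg U_t(z)-1)/\ell_t(z)$
outside a discrete set. So does the right side, because $b_f(z,c)<t$ exactly
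when $c\in U_t(z)$.
\qed

In particular the left side is nondecreasing in $t$. Summing along an orbit
with $f^n(z)=z$, we see that the following limit exists, and it is the
translation length by definition:
\begin{equation}\label{eq:L}
  L(p,F^n)=\lim_{t\to0}\bigl(\rho_{D^nt}(z)-\rho_t(z)\bigr)\ge0.
\end{equation}

\head{The size of a piece.}
We use two classical inequalities (see \cite{Ah}). Let $r(U,a)$ denote the
conformal radius of a Jordan domain $U$ in the sphere at a point $a\in U$.
For $a=\infty$ it is the reciprocal of the capacity of the complement. If
$\overline U\subset U'$, and $A_i\subset U'-\overline U$ are disjoint annuli
separating $\partial U$ from $\partial U'$, then Gr\"otzsch's inequality
states that
\begin{equation}\label{eq:Gr}
  \log r(U',a)-\log r(U,a)\ge2\pi\sum\Mod A_i.
\end{equation}
By Koebe's theorem, the diameter of a continuum is at most $4$ times its
capacity.

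\begin{lemma}\label{lem:diam}
The diameter of $U_t(z)$ is at most $4e^{\rho_t(z)}$.
\end{lemma}

\head{Proof.}
For $t'>\max(t,M)$, the set $\{G\le t'\}$ has capacity $e^{t'}$. Apply
(\ref{eq:Gr}) at $a=\infty$ to the complements of this set and of
$\overline{U_t(z)}$. The right side is $t'-\rho_t(z)$, so
$\overline{U_t(z)}$ has capacity at most $e^{\rho_t(z)}$.
\qed

\head{Proof of Theorem \ref{thm:mult}.}
Let $z\in K(f)$ and let $c$ be a critical point. By Lemma \ref{lem:diam},
$\log|z-c|\le\log4+\rho_s(z)$ for all regular $s>b_f(z,c)$. By continuity
the same holds for $s=\max(t,b_f(z,c))$, where $0<t\le M$. Summing over $c$
and using Lemma \ref{lem:identity}, we get
\[
  \log|f'(z)|\le\log(4^{D-1}D)+\rho_{Dt}(f(z))-\rho_t(z).
\]
Now suppose $f^n(z)=z$. For small $t$, add these inequalities for the pairs
$(f^j(z),D^jt)$, $0\le j<n$. The sum telescopes, and (\ref{eq:L}) gives the
upper bound.

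For the lower bound we may assume $n=1$, since replacing $f$ by $f^n$
changes neither $G$ nor $\rho$. Let $\Lambda(t)=\rho_{Dt}(z)-\rho_t(z)$. For
small $t$ the degree of $f:U_t(z)\to U_{Dt}(z)$ has a constant value $q$,
and (\ref{eq:len}) gives $\Lambda(Dt)=q\Lambda(t)$. If $q>1$, then
$L(p,F)=0$ and there is nothing to prove. If $q=1$, the map is conformal, so
by (\ref{eq:Gr})
\[
  \log|f'(z)|=\log r(U_{Dt}(z),z)-\log r(U_t(z),z)\ge\Lambda(t).
\]
Letting $t\to0$ completes the proof.
\qed

\head{Notes and references.}
That the lower bound follows from Gr\"otzsch's inequality is remarked in
\cite[\S4]{DM}. The upper bound is proved there by an extremal length
estimate for nested annuli, together with a separate argument for short
translation lengths. Lemma \ref{lem:identity} is modeled on the
factorization of $|f'|$ on a disk in a non-Archimedean field. For earlier
bounds on multipliers in terms of the Green's function, see \cite{EL}.

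\end{document}
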